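\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\binstretch{\textsc{Online Bin Stretching}}
\newcommand\head[1]{\medskip\noindent{\bf #1}}
\newcommand\algobox[1]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1}}\end{center}}

\title{Bin Stretching with Many Bins:\\
Stretching Factor $1.475$ and a Lower Bound of $1.4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \binstretch, items that are known to fit into $m$ unit bins arrive one at a
time and must be assigned to $m$ bins of capacity $R$. The stretching factor
$R$ should be as small as possible.

We give an algorithm with stretching factor $28/19+O(1/m)$, which is at most
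$1.475$ for all $m\ge 40000$. The best previous bound was
$139/93\approx1.4946$, for $m\ge60000$. We also show that no deterministic
algorithm has a stretching factor below $7/5$ when $m\ge32$. For more than
eight bins, the best previous lower bound was $4/3$. Neither proof uses a
computer search.
\end{abstract}

\section{Introduction}

An online bin packing algorithm pays for its ignorance of the future by
opening extra bins. In \binstretch\ it pays with extra capacity instead. The
algorithm is told a number $m$ of unit bins that suffices for the whole input.
It gets exactly $m$ bins, each of capacity $R\ge1$, and must place every item
on arrival. In the language of scheduling, this is online makespan
minimization on $m$ identical machines when the optimal makespan is given in
advance.

\head{History.}
For two bins the optimal stretching factor is $4/3$~\cite{KKST}. Azar and
Regev~\cite{AR} posed the problem for general $m$ in 1998 and proved a lower
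bound of $4/3$ and an upper bound of $1.625$. The upper bound was lowered to
$11/7$ by Kellerer and Kotov~\cite{KK}, to $26/17$ by Gabay, Kotov and
Brauner~\cite{GKB}, and to $3/2$ by B\"ohm, Sgall, van Stee and
Vesel\'y~\cite{BSSV}. These results hold for every $m$. B\"ohm, Lieskovsk\'y,
Schmitt, Sgall and van Stee~\cite{BLSSS} went below $3/2$ for large $m$,
obtaining $139/93$ for $m\ge60000$ and $3/2-1/372$ for $m\ge3300$.

More is known for $3\le m\le8$. The upper bounds range from $11/8$ for three
bins~\cite{three} to $1.462$ for eight bins~\cite{L}, and computer searches
have given lower bounds between $1.357$ and $1.366$~\cite{GBK,BS,LRCB}. For
$m\ge9$ the lower bound has remained $4/3$; see the summary in~\cite{LCB}.

\head{Our contributions.}
We give an algorithm with stretching factor $(28+1000/m)/19\le1.475$ for
$m\ge40000$ (Theorem~\ref{thm:upper}) and a lower bound of $7/5$ for $m\ge32$
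(Theorem~\ref{thm:lower}). For large $m$, the interval known to contain the
optimal factor thus shrinks from $[4/3,139/93]$ to $[1.4,1.475]$.

The algorithm builds on earlier work. Its two phases and its reserve of empty
bins come from~\cite{KK,GKB}. The weight function that adds a bonus to items
larger than half a bin comes from~\cite{BSSV}. From~\cite{BLSSS} we take the
packing of items of size about $1/4$ with two single items for every pair, the
use of the reserve for pairs of large items, and the use of several counting
functions side by side. That paper also identified items of size about $1/2$
as an obstacle below $3/2$. Our main new tool is an invariant, kept through
both phases, under which bins that are too full for the largest items can
never cause a failure (Lemma~\ref{l:protect}). It allows us to overfill bins
for a second range of sizes, and it reduces the analysis of the second phase
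to two cases.

The lower bound opens like that of~\cite{AR}, with $m$ equal items. It then
adds a second round of items, which conflicts with what the first round has
forced.

\head{Related work.}
If only the total size of the jobs is known, the best possible ratio for large
$m$ is about $1.585$~\cite{AH,KKG}. For each fixed $m$, the computer searches
mentioned above converge to the optimal stretching factor as their granularity
grows~\cite{LCB}. Our lower bound needs only five item sizes, but it first
applies at $m=20$, beyond the range of those searches.

\subsection{Definitions and notation}

An instance consists of an integer $m$ and a sequence of items $i$ with sizes
$s(i)\in(0,1]$. It is \emph{valid} if the items can be packed into $m$ bins of
capacity $1$. A deterministic online algorithm has \emph{stretching factor}
$R$ if it packs every valid instance into $m$ bins of capacity $R$, placing
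each item irrevocably before it sees the next one.

The \emph{size} $s(B)$ of a bin is the total size of the items currently in
it. Other functions of items are extended to sets of items in the same way.
\emph{First Fit} places an item into the first bin of a list in which it fits.

\section{Algorithm}

Let $m\ge40000$ and $\eta=4000/m\le0.1$. We scale the sizes so that the
optimal bins have capacity $76$ and the bins of the algorithm have capacity
$112+\eta$. The \emph{room} of a bin $B$ is $112-s(B)$.

A bin of size at most $36$ can still accept any item. The first phase keeps
items of size at most $20$ in such \emph{low} bins and holds back a reserve of
empty bins. Most sizes fill a low bin beyond $27$, which is enough for our
analysis. Sizes just above $12$ and just above $18$ do not. For these we let
one bin in three exceed $36$, and call it \emph{raised}.

A raised bin cannot accept the largest items. We deal with this by a counting
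function $u$. While a raised bin exists, we close other bins only with items
that are worth a whole optimal bin according to $u$. Items that would not
achieve this go to the raised bins. Consequently, the algorithm cannot fail
while a raised bin exists.

The second phase fills the low and raised bins. It uses the reserve for pairs
of items that do not fit twice into any low bin. If the reserve is large
enough for all these items, a failure contradicts the bound on the total size.
Otherwise the reserve holds two items larger than $38$ per bin, and a failure
contradicts the bound on a weight function.

\begin{theorem}\label{thm:upper}
For every $m\ge40000$ there is an algorithm for \binstretch\ with stretching
factor $(112+\eta)/76=(28+1000/m)/19\le1.475$.
\end{theorem}

The item types and their values $v(i)$ are as follows.
\[
\begin{array}{c|cccc}
s(i)&(0,20]&(20,36]&(36,56]&(56,76]\\\hline
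\text{type}&\text{small}&\text{medium}&\text{large}&\text{huge}\\
v(i)&0&2&3&6
\end{array}
\]

\begin{definition}
Let $v'(i)$ be $0$ if $s(i)\le36$, $1$ if $s(i)\in(36,40]$, and $2$ if
$s(i)>40$. Let $u(i)=\lceil13s(i)/76\rceil-1$. For a bin $B$, let $k(B)$ be
the number of its items larger than $38$. For a parameter $\beta\ge0$, the
\emph{weight} of $B$ is
\[
w(B)=s(B)+\beta\,(k(B)-1)-76.
\]
\end{definition}

The function $u$ is a standard rounding of the dual feasible kind~\cite{FS};
the versions with $3$ and $5$ in place of $13$ appear in~\cite{BLSSS}. We use
the following values.
\[
\begin{array}{c|cccccc}
s(i)>&12&18&23.5&35.5&56&71.5\\\hline
u(i)\ge&2&3&4&6&9&12
\end{array}
\]

\begin{lemma}\label{l:bounds}
Any subset $I$ of a valid instance satisfies $u(I)\le12m$, $v(I)\le6m$ and
$v'(I)\le2m$. In any packing of $I$ into $m$ bins, the total weight of the
bins is at most $0$.
\end{lemma}
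\begin{proof}
Consider an optimal bin. Since $u(i)<13s(i)/76$, it has $u\le12$. Apart from
small items, it contains one huge item, or at most two large items, or one
large and one medium item, or at most three medium items. Hence it has
$v\le6$. If it contains two items larger than $36$, both are smaller than
$40$, so it has $v'\le2$. Finally, $s(I)\le76m$ and at most $m$ items are
larger than $38$, which gives the bound on the weight.
\end{proof}

\head{First phase.}
We divide the small items into three \emph{plain classes} $(0,9]$, $(9,12]$,
$(13.5,18]$ and two \emph{critical classes} $(12,13.5]$, $(18,20]$. The first
seven medium items are \emph{early} and the others are \emph{late}. Small
items and early medium items are called \emph{fillers}.

Let $\tau=40$ until the first item of size in $(4,36]$ arrives, and
$\tau=38+\eta/2$ from then on. A large item is \emph{short} if its size is at
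most $\tau$ when it arrives, and \emph{long} otherwise. We write $h$ for the
first item of size in $(40,72]$, if there is one.

\begin{definition}
At any time, each bin is in one of the following states.
\begin{compactitem}
\item {\bf Empty.}
\item {\bf Low:} it contains only small items of one class and has size at
most $36$, or it is a \emph{spare} containing just one early medium item.
\item {\bf Raised:} it contains exactly three items from $(12,13.5]$ or
exactly two from $(18,20]$.
\item {\bf Working:} it is waiting for further items of a specified kind.
\item {\bf Closed:} it will receive only fillers, and only in the first phase.
\end{compactitem}
An empty, low or raised bin $B$ is \emph{opened} when it becomes working or
closed. Its size just before this step is its \emph{base} $\ell(B)$. The items
it receives from this step until it is closed form its \emph{top}.
\end{definition}

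A low bin of small items is \emph{ready} if its class is plain and its size
exceeds $27$, or it has two items from $(12,13.5]$, or it has one item from
$(18,20]$. Otherwise it is \emph{unready}. On becoming ready, a bin is named
\emph{plain} or \emph{critical} after its class, and it keeps this name in all
later states. The algorithm puts some critical bins into \emph{groups} of
three. A low critical bin that is in no group is \emph{loose}. A filler is
\emph{rejected} if it fits into no closed bin.

\algobox{{\bf First-phase algorithm:}

The algorithm maintains these counters:
\begin{compactitem}
\item $e$ empty bins, $g$ groups and $x$ loose bins;
\item $p$ bins that are plain bins or closed medium bins (see step (5));
\item $n$ closed bins that contain a huge item and are in no group.
\end{compactitem}
Put $\bar e=0.342p+0.58g$. For each item $i$, use the first step that applies.
\medskip
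\begin{compactenum}[(1)]
\item If $e\le\bar e$, and a low bin exists or $i$ is a rejected filler, end
the phase. Pass $i$ to the second phase.
\item If $i$ is a filler that fits into a closed bin, pack it there.
\item If $i$ is an early medium item, pack it into an empty bin, making a spare.
\item If $i$ is small: if $x\ge n+80$ and three loose bins of the class of $i$
exist, make them a group and pack $i$ into one of them, which becomes raised.
Otherwise pack $i$ into the unready bin of its class, or into an empty bin if
there is none.
\item If $i$ is medium, pack it by First Fit into the working \emph{medium
bins}, opening an empty bin as a new one if necessary. Close a medium bin once
its size exceeds $84$.
\item If $i=h$, pack it into the working long bin and close that bin. If there
is none, open an empty bin with $h$. This working bin is the \emph{trap}.
\item If $s(i)\in(36,40]$ and the trap is working, pack $i$ there and close it.
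\item If $i$ is short, pack it into the working \emph{short bin} and close
that bin. If there is none, open one with $i$, using a low bin if possible and
an empty bin otherwise.
\item If $i$ is long, pack it into the working \emph{long bin} and close that
bin. If there is none, open one with $i$, using an empty bin.
\item If $i$ is huge, pack it into a raised bin in which it fits, or else into
a low bin, or else into an empty bin. Close the bin.
\end{compactenum}}

The algorithm \emph{fails} if it needs a bin of a kind that does not exist.

\begin{lemma}\label{l:first}
The following holds throughout the first phase.
\begin{compactenum}[\rm(i)]
\item No bin exceeds its capacity. Low plain bins have size in $(27,36]$, low
critical bins in $(18,20]\cup(24,27]$, and raised bins in $(36,40.5]$. At most
four bins are unready.
\item At most two medium bins are working, so at most five bins are working in
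total. If two medium bins are working, the older has at least three items. The
top of a closed medium bin has at least three items and has $u\ge12$.
\item $x\le n+86$.
\item When the phase ends, $e\le\bar e$. If a low bin exists at that time,
then also $e>\bar e-2$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) The size ranges are immediate from the classes. Each class has at most one
unready bin, and the class $(18,20]$ has none. Steps (6) and (7) combine $h$
with an item of size at most $40$. If a short bin is opened while $\tau=40$,
its base consists of items of size at most $4$. The base is then at most $31$,
and the bin is closed with size at most $111$. If a short bin is opened later,
it is closed with size at most $36+2(38+\eta/2)$. The other steps clearly
respect the capacity.

(ii) Suppose two medium bins are working. The items of the younger did not fit
into the older, which has size at most $84$. So they are larger than $28$, and
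the younger has at most two of them. It can therefore accept any medium item,
and no third bin is opened. The older has size more than $76$, so it has at
least three items.

The top of a closed medium bin has size more than $84$, so it has at least
three items. With four or more, it has $u\ge4\cdot3$. With three, it has
$u>13\cdot84/76-3>11$.

(iii) The counter $n$ never decreases. Just after the last step that increased
$x$ from a value below $n+80$, we had $x\le n+80$. Any later increase happened
in a class with at most two loose bins. So each of the two critical classes
has at most three more loose bins than it had then.

(iv) If a low bin exists at the end, then the previous item either found a low
bin or was a rejected filler. It did not end the phase, so $e>\bar e$ held
when it arrived. One step lowers $e$ by at most $1$ and raises $\bar e$ by at
most $0.58$.
\end{proof}

\head{Second phase.}
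When the first phase ends, we \emph{discard} the working bins, the spares and
the unready bins. These are at most $5+7+4=16$ bins. They receive no more
items and no longer count as working or low. The bins that are empty at this
time are called \emph{reserved}. From now on, $e$ and $\bar e$ denote the
values at the end of the first phase.

No low or raised bins are created in the second phase. Let $z$ be the current
largest room of a low bin, with $z=0$ if there is none. Then $z$ never
increases, and $76\le z<94$ while a low bin exists. An item $i$ with
$s(i)\in(35.5,56]$ is \emph{narrow} if $2s(i)\le z$ when it arrives, and
\emph{wide} otherwise.

\algobox{{\bf Second-phase algorithm:}

Whenever a low bin is opened, choose one with room $z$. For each item $i$:
\medskip
\begin{compactenum}[(1)]
\item If $i$ is huge, pack it as in step (10) of the first phase.
\item If $i$ is narrow, pack it into the working narrow bin and close that
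bin. If there is none, open one with $i$, using a low bin.
\item If $i$ is wide, pack it into the working wide bin and close that bin. If
there is none, open one with $i$, using an empty bin. If there is no empty bin
either, call $i$ a \emph{single}. Pack it into a raised bin, or into a low bin
if no raised bin exists, and close the bin.
\item If $s(i)\le35.5$ and a raised bin exists, pack $i$ into the working bin
of its range, opening one if necessary:
\begin{compactitem}
\item For each of the ranges $(0,19.5]$, $(19.5,23.5]$ and $(28.25,35.5]$,
open a raised bin and close it once its size exceeds $92.5$.
\item For the range $(23.5,28.25]$, if $z\ge85$, open a low bin and close it
after three items. Otherwise open a raised bin and close it after two items.
\end{compactitem}
\item If $s(i)\le35.5$ and no raised bin exists, pack $i$ by First Fit into
the working bins opened by this step. If it fits into none, open a low bin, or
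an empty bin if no low bin exists. Close such a bin $B$ once its top has size
more than $\frac23(112-\ell(B))$.
\end{compactenum}}

\begin{lemma}\label{l:second}
In the second phase no bin exceeds its capacity, and at most eight bins are
working at any time.
\end{lemma}
\begin{proof}
Two narrow items fit because $z$ never increases. Two wide items fit into an
empty bin, and a single fits into any raised or low bin.

In step (4), an item of size at most $19.5$ fits into a bin of size at most
$92.5$. A raised bin has room at least $71.5$. It therefore accepts three
items from $(19.5,23.5]$ or two from $(28.25,35.5]$, and then its size exceeds
$92.5$. The remaining range is handled by $3\cdot28.25\le85$.

Suppose step (5) has two working bins $B_1,B_2$, opened in this order with
rooms $z_1,z_2$. If $B_2$ was empty, its size is at most $\frac23\cdot112$ and
the next item fits. Otherwise both were low and $z_1\ge z_2$. The items in the
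top of $B_2$ did not fit into $B_1$, so they are larger than
$z_1/3\ge z_2/3$. Since $B_2$ is not closed, there is only one such item, and
the next item fits because $z_2\ge76$. Thus steps (2)--(5) have at most $1$,
$1$, $4$ and $2$ working bins, respectively.
\end{proof}

\head{Raised bins.}
The next lemma applies to both phases.

\begin{lemma}\label{l:protect}~
\begin{compactenum}[\rm(i)]
\item Let $B$ be a closed bin that was never raised. If a raised bin existed
when $B$ was opened or when $B$ was closed, then the top of $B$ has size more
than $70.5$ and has $u\ge12$.
\item As long as a raised bin exists, there is also an empty bin or a low bin.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) A huge item that fits into no raised bin is larger than $71.5$. Every
other top completed in the first phase consists of two items larger than $36$,
or belongs to a medium bin and is covered by Lemma~\ref{l:first}(ii). If $B$
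is opened in the second phase, then a raised bin exists at that moment, since
no new ones appear. Its top is then an item larger than $71.5$, two items
larger than $35.5$, or three items larger than $23.5$. The claim holds in each
case.

(ii) Call a bin \emph{spent} if it is closed or has ever been raised. Let
$\psi(B)$ be the $u$-value of the items in $B$, ignoring the top if $B$ is not
closed, minus $12$ if $B$ is spent. Let $\Psi$ be the sum of $\psi$ over all
bins. Fix a time at which a raised bin exists, and consider the moment just
after the most recent group was formed. We claim that $\Psi\ge231$ at that
moment.

First, every group has total $\psi\ge0$. Indeed, the base of its raised bin
has $u\ge6$, and the other two bases have $u\ge3$. If the raised bin is still
raised, it has $\psi\ge-6$ and the other two bins have $\psi\ge3$ by (i).
Otherwise it was closed by a huge item. As every closed bin has a top with
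$u\ge9$, all three bins then have $\psi\ge0$.

Outside the groups, loose bins have $\psi\ge3$, the $n$ closed bins with a
huge item have $\psi\ge-3$, and all other bins have $\psi\ge0$. Before the
group was formed we had $x\ge n+80$, so $\Psi\ge3\cdot77=231$ as claimed.

From that moment to the time we fixed, a raised bin always exists and no new
one is created. By (i), $\Psi$ does not decrease. Suppose that no empty or low
bin remains. Then all but at most $19$ bins are spent. In the first phase the
exceptions are the working bins. In the second phase they are the at most $16$
discarded bins and one working bin from each of steps (2)--(4). So the packed
items have $u\ge231+12(m-19)>12m$, contradicting Lemma~\ref{l:bounds}.
\end{proof}

\head{Failure in the first phase.}
Here no bin can be wasted, since the input may end with one huge item for
every remaining bin. The spares and the trap compensate for the working bins.

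\begin{lemma}\label{l:nofail}
The algorithm does not fail in the first phase.
\end{lemma}
\begin{proof}
Suppose that it fails on an item $f$, and let $I$ be the input up to and
including $f$. No bin is empty and the phase has not ended, so no low bin
exists and $f$ is not a filler. By Lemma~\ref{l:protect}(ii) no raised bin
exists. Hence every bin is closed or working.

\smallskip\noindent{\bf Case 1:} At least seven medium items precede $f$.
Ignore the early ones for the moment. Every closed bin has $v\ge6$. The short
bin, the long bin and the trap each fall short of $6$ by at most $3$. By
Lemma~\ref{l:first}(ii), the working medium bins together fall short by at
most $4$. The early items add $14$, so $v(I)\ge6m-13+14$. This contradicts
Lemma~\ref{l:bounds}.

\smallskip\noindent{\bf Case 2:} Fewer than seven medium items precede $f$.
Then there are no medium bins, and $f$ is large or huge. The closed bins and
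the trap have $v'\ge2$. Let $d\le2$ be the number of working short or long
bins whose large item has size at most $40$. Then
\begin{equation}\label{eq:vprime}
2m\ge v'(I)\ge2m-d+v'(f).
\end{equation}
If $d=2$, any large item can be packed. So either $s(f)\in(36,40]$ and $d=1$,
or $f$ is huge and $d=2$. In both situations \eqref{eq:vprime} holds with
equality. Hence every bin of an optimal packing of $I$ has $v'=2$, and no bin
of the algorithm has $v'>2$.

In both situations, an item $a$ of size in $(4,36]$ has arrived. Otherwise all
large items of size at most $40$ would be short. Then $d\le1$, and in the
first situation $f$ would go into the working short bin. The optimal bin of
$a$ cannot contain two large items, so it contains an item of size in
$(40,72)$. Thus $h$ belongs to $I$.

We have $h\ne f$, because in the second situation a working long bin exists
and would accept $h$. Also, $h$ does not share a bin with an item from
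$(36,40]$, since that bin would have $v'=3$. So $h$ lies in the trap, and the
trap is still working. This means that no long bin was working when $h$
arrived, and that no item from $(36,40]$ has arrived since. Both situations
are now excluded.
\end{proof}

\head{Failure in the second phase.}
Suppose that the algorithm fails in the second phase. By inspection of the
steps, no empty or low bin is left. By Lemma~\ref{l:protect}(ii), no raised
bin is left either.

To treat all bins alike, we add a fictitious volume of $75$ to the top of each
working bin, and to the top of the discarded short bin if there is one. We
ignore the capacity and do not change $k$. This affects at most nine bins, so
by Lemma~\ref{l:bounds} the modified packing satisfies
\begin{equation}\label{eq:total}
\sum_B w(B)\le675\qquad\text{for every }\beta\ge0.
\end{equation}
All statements below refer to the modified packing.

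\begin{lemma}\label{l:contents}~
\begin{compactenum}[\rm(i)]
\item Whenever a single is packed, a low bin exists. In particular, singles
are larger than $38$.
\item Every reserved bin has size more than $56$.
\item Let $B$ be a plain or critical bin that was never raised, and let
$\ell=\ell(B)$. Then $B$ contains a huge item, or its top has size more than
$\frac23(112-\ell)$, or its top is a single larger than $\frac12(112-\ell)$.
\item Let $\{A_0,A_1,A_2\}$ be a group in which $A_0$ was raised. One of the
following holds.
\begin{compactenum}[\rm(a)]
\item The tops of $A_1$ and $A_2$ have size more than $70.5$, and $A_0$ has
size more than $83$ or contains a single.
\item At least one of $A_1,A_2$ was low when $A_0$ was opened. Moreover, $A_0$
contains a huge item, or has size more than $92.5$, or contains a single that
is larger than $\frac12(112-\ell(A_j))$ for every $A_j$ that was low at that
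time.
\end{compactenum}
\end{compactenum}
\end{lemma}
\begin{proof}
A single is packed only when no bin is empty, so (i) follows from
Lemma~\ref{l:protect}(ii). Claims (ii) and (iii) are read off the rules, using
$\frac23\cdot94<70.5$.

For (iv), suppose first that neither $A_1$ nor $A_2$ was low when $A_0$ was
opened. Then both were opened while $A_0$ was raised, and
Lemma~\ref{l:protect}(i) or the fictitious volume gives the bound on their
tops. Unless it is a single, the top of $A_0$ has size more than $47$, so (a)
holds. Otherwise, if $A_0$ was opened in the second phase, then
$z\ge112-\ell(A_j)\ge85$ for each $A_j$ that was low. So $A_0$ was not used
for the range $(23.5,28.25]$, and (b) holds. If $A_0$ was opened in the first
phase, it contains a huge item and (b) holds as well.
\end{proof}

We now choose $\beta$, together with a lower bound $\gamma$ on the weight of a
reserved bin.

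\smallskip\noindent{\bf Case A:} No single was packed. Put $\beta=0$ and
$\gamma=-20$. Reserved bins have $w>\gamma$ by Lemma~\ref{l:contents}(ii).

\smallskip\noindent{\bf Case B:} Some single was packed. Let $z^*\in[76,94)$
be the value of $z$ when the first single arrived. Put $\beta=10.5$ and
$\gamma=z^*-65.5$. Up to that time low bins existed, so only wide items opened
empty bins. At that time no empty bin and no working wide bin remained. Hence
every reserved bin contains two items larger than $z^*/2\ge38$, and so
$w>\gamma$. A low bin $B$ that receives a single has room at most $z^*$. We
therefore have
\begin{equation}\label{eq:gamma}
10.5\le\gamma<28.5,\qquad
\gamma\ge46.5-\ell(B)\ \text{ if the low bin $B$ receives a single.}
\end{equation}

The next lemma shows that each plain bin, closed medium bin and group,
together with its share of the reserve, has weight more than $0.1$ per bin.

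\begin{lemma}\label{l:weights}~
\begin{compactenum}[\rm(i)]
\item Every plain bin and every closed medium bin $B$ satisfies
$w(B)+0.342\gamma>0.1342$.
\item Every group $G$ satisfies $\sum_{B\in G}w(B)+0.58\gamma>0.358$.
\item Every critical bin in no group has $w>-2$ in Case A and $w>-11$ in
Case B.
\end{compactenum}
\end{lemma}
\begin{proof}
{\bf Case A.} By Lemma~\ref{l:contents}(iii), plain bins have size more than
$83$, and critical bins that were never raised have size more than $74$.
Closed medium bins have size more than $84$. This gives (iii), and (i) follows
from $7-6.84=0.16$. By Lemma~\ref{l:contents}(iv), a group has total size more
than $74+74+92$. Its weight thus exceeds $12$, and $12-11.6=0.4$.

{\bf Case B.} For a bin as in Lemma~\ref{l:contents}(iii) with base $\ell$, we
obtain
\begin{equation}\label{eq:low}
w>\frac{\ell-40}{2}\ \text{ if it contains a single,}\qquad
w>\frac{\ell-35.5}{3}\ \text{ otherwise.}
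\end{equation}
A huge item gives $w>\ell-20$, which implies the second bound. Since
$\ell>18$, claim (iii) follows.

For (i), plain bins without a single and closed medium bins have $w>-17/6$,
while $0.342\gamma\ge3.591$. For a plain bin with a single, \eqref{eq:gamma}
and $\ell>27$ give
\[
w+0.342\gamma>\tfrac12(\ell-40)+0.342(46.5-\ell)>0.169.
\]

For (ii), note that $0.58\gamma\ge6.09$. In alternative (a) of
Lemma~\ref{l:contents}(iv), we have $w(A_1),w(A_2)>2$ and $w(A_0)>-3.5$, which
suffices. In alternative (b),
\[
w(A_0)>\min\{6,\ 16-\ell(A_j)/2\}
\]
for every $A_j$ that was low when $A_0$ was opened.

Suppose first that neither $A_1$ nor $A_2$ contains a single. By
\eqref{eq:low}, the left side of (ii) exceeds $-35/3+6+6.09>0.42$ for the
class $(18,20]$. For the class $(12,13.5]$, it exceeds $-23/3+2.5+6.09>0.92$.

Otherwise, let $\ell\in(18,27]$ be the smallest base of an $A_j$, $j\in\{1,2\}$,
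that contains a single. This bin was low when $A_0$ was opened, because
singles go to low bins only when no raised bin exists. By \eqref{eq:low} and
$(\ell-40)/2<-35/6$, both $A_1$ and $A_2$ have weight more than $(\ell-40)/2$.
By \eqref{eq:gamma}, the left side of (ii) exceeds
\begin{multline*}
\ell-40+\min\{6,\ 16-\ell/2\}+0.58(46.5-\ell)\\
=\min\{0.42\ell-7.03,\ 2.97-0.08\ell\}>0.53.\qquad\qedhere
\end{multline*}
\end{proof}

It remains to sum $w(B)-\eta$ over all bins. By Lemma~\ref{l:weights} and
$\eta\le0.1$, the plain bins, closed medium bins, groups and reserved bins
together contribute at least $(e-\bar e)(\gamma-\eta)$. In Case A this is
nonnegative, since $e\le\bar e$. In Case B a low bin existed when the first
phase ended, so the contribution is more than $-57$ by
Lemma~\ref{l:first}(iv) and \eqref{eq:gamma}.

To handle the other bins, consider the input up to and including the item that
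ends the first phase. Let $t_1$ be the arrival time of its last rejected small
item, and $t_2\ge t_1$ that of its last rejected filler. The time $t_2$ exists
by step (1), since only rejected fillers create low bins. If $t_1$ does not
exist, there are no plain or critical bins, we are in Case A, and category (3)
below is empty. Put $t=t_2$ in Case A and $t=t_1$ in Case B.

We claim that steps (8) and (10) of the first phase open no empty bin after
time $t$. This is trivial if the phase ends at time $t$. Otherwise the phase
ends with a low bin, which in Case B can be taken to be a bin of small items.
That bin was created no later than $t$ and has been low ever since, which
proves the claim.

Assign each remaining bin to the first of the following categories that
applies.
\begin{compactenum}[(1)]
\item {\bf Bins closed before $t$.} The item arriving at time $t$ did not fit
into them. Their size exceeds $76+\eta$ in Case A and $92$ in Case B, so
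$w>\eta$.

\item {\bf Closed long bins.} They contain two items larger than $38+\eta/2$,
so $w>\eta$.

\item {\bf Critical bins in no group.} Just after $t_1$, each of them is loose
or is the working short bin. By Lemma~\ref{l:first}(iii) there are at most
$n+87$ of them, where $n$ is taken at time $t_1$.

The $n$ bins counted by $n$ contain a huge item, and a small item did not fit
into them. So each has size more than $92$ and weight more than $16$. Each is
plain or in category (1), and its weight exceeds what we needed above by more
than $9$ in Case A and more than $15$ in Case B. By
Lemma~\ref{l:weights}(iii), this surplus pays for one bin of the present
category. At most $87$ bins remain unpaid, each with $w-\eta>-11.1$.

\item {\bf All other bins.} By the claim, each of them is one of the
following: one of the at most seven spares; one of the at most four bins that
are unready just after $t$; the short bin working at time $t$; the trap; or
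one of the at most three discarded medium or long bins. These are at most $16$
bins, each with $w-\eta\ge-86.6$.
\end{compactenum}

Adding up, we obtain
\[
\sum_B w(B)>\eta m-57-87\cdot11.1-16\cdot86.6>4000-2500=1500,
\]
which contradicts \eqref{eq:total}. Together with Lemma~\ref{l:nofail}, this
shows that the algorithm never fails on a valid instance.
Theorem~\ref{thm:upper} follows.\qed

\section{Lower bound}

The adversary sends two rounds of items. The first round forces the algorithm
to leave at most about $m/5$ bins empty. To survive the second round, it would
have needed about $m/4$.

\begin{theorem}\label{thm:lower}
If $\lfloor m/4\rfloor>\lceil m/5\rceil$, and in particular if $m\ge32$, then
no deterministic algorithm for \binstretch\ on $m$ bins has a stretching
factor less than $7/5$.
\end{theorem}
\begin{proof}
Scale the optimal bins to capacity $5$, and suppose that an algorithm keeps
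all bin sizes below $7$. We use integer sizes, so its bins have size at most
$6$. In particular, no bin can take two items of size $4$ or $5$.

\smallskip\noindent{\bf First round.} Send $m$ items of size $1$, and let
$e_1$ be the number of bins left empty. The algorithm must be able to pack
each of two valid continuations.
\begin{compactitem}
\item \emph{$m$ items of size $4$.} Every bin must take one of them, so every
bin has size at most $2$. Hence exactly $e_1$ bins have size $2$.
\item \emph{$m-\lceil m/5\rceil$ items of size $5$.} None of them fits into a
bin of size $2$, so $e_1\le\lceil m/5\rceil$.
\end{compactitem}

\smallskip\noindent{\bf Second round.} Instead of either continuation, send
$j=\lfloor m/2\rfloor$ items of size $2$. Afterwards, let $e_2$ be the number
of empty bins. Let $n_3$ and $n_4$ be the numbers of bins of size at least $3$
and at least $4$. Again there are two continuations.
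\begin{compactitem}
\item \emph{$m-\lceil j/2\rceil$ items of size $4$.} This is valid: put a $1$
into every optimal bin, pack the $2$'s in pairs, and give each remaining bin a
$4$. A bin of size at least $3$ cannot take a $4$, so
$n_3\le\lceil j/2\rceil$.
\item \emph{$m$ items of size $3$.} This is valid: put a $3$ into every
optimal bin, add a $2$ to $j$ of them, and add at most two $1$'s to each of the
others. The algorithm can put two $3$'s into an empty bin, one into a bin of
size $1$, $2$ or $3$, and none into any other bin. So $m+e_2-n_4\ge m$, that
is, $n_4\le e_2$.
\end{compactitem}

Now count the items of size $2$. A bin that was nonempty after the first round
has at most two of them. With one it has size at least $3$, and with two it has
size at least $4$. A bin that was empty after the first round has at most
three. With one it is no longer empty, and with two or three it also counts
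towards both $n_3$ and $n_4$. Therefore
\[
j\le(e_1-e_2)+n_3+n_4\le e_1+\lceil j/2\rceil.
\]
This gives
$\lfloor m/4\rfloor=\lfloor j/2\rfloor\le e_1\le\lceil m/5\rceil$, a
contradiction. Finally, for $m\ge32$ we have
$\lfloor m/4\rfloor\ge(m-3)/4>(m+4)/5\ge\lceil m/5\rceil$.
\end{proof}

\section{Conclusions}

For large $m$, the optimal stretching factor lies between $7/5$ and
$28/19+O(1/m)$. In particular, the factor $4/3$, which is optimal for two
bins, cannot be achieved in general. We have not determined the optimal value,
and we do not know whether $7/5$ is attainable. Tuning the present algorithm is
unlikely to gain much, since Lemma~\ref{l:weights} has little slack for both
plain bins and groups.

Our upper bound also does not cover all $m$. The analysis writes off a
constant number of bins and needs $m\ge40000$ to pay for them. Whether a
stretching factor below $3/2$ is possible for every number of bins remains
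open.

\end{document}
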